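\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\arraystretch}{1.4}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}{\nonumber}

\title{\bf The top-quark electric dipole moment\\ beyond leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best limit on the electric dipole moment (EDM) of the top quark comes from its two-loop contribution to the electron EDM, which is usually approximated by a double logarithm. We calculate the complete two-loop electron and light-quark EDMs induced by both electroweak top dipoles of the Standard Model Effective Field Theory. The result is in closed form and is exact in the top, Higgs, $W$ and $Z$ masses. If all other $\overline{\rm MS}$ coefficients vanish at $\Lambda=1$~TeV, the effect of the top EDM is 67\% larger than the double logarithm of $\Lambda/m_t$. The limit from present data moves from $2.1\cdot10^{-21}\,e$\,cm to $|d_t|<1.3\cdot10^{-21}\,e$\,cm. The effect of the weak dipole grows by only 10\%, so no choice of scale in the double logarithm reproduces both corrections, and the direction to which the electron EDM is blind is displaced.
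\end{abstract}

\section{Introduction}

New sources of CP violation that couple mainly to the third generation can give the top quark an EDM. Its virtual effects in rare decays and in the EDMs of light particles~\cite{Cordero,Kamenik} offer an alternative to collider searches. Cirigliano, Dekens, de Vries and Mereghetti identified the dominant effect~\cite{CDVM1,CDVM2}. In the Standard Model Effective Field Theory (SM-EFT), top dipoles mix into Higgs-gauge and four-fermion operators, which then mix into the electron EDM. They obtained $|d_t|<5\cdot10^{-20}\,e$\,cm for a new-physics scale $\Lambda=1$~TeV. Rescaled to the present limit on $d_e$~\cite{JILA}, this is $2.4\cdot10^{-21}\,e$\,cm.

This mechanism accounts for the term $\ln^2(\Lambda^2/\mu_0^2)$ of a two-loop amplitude. It does not determine the low scale $\mu_0$, for which $m_t$~\cite{CDVM2}, $v$~\cite{FRM} and $m_h$~\cite{PPR} have all been used. At $\Lambda=1$~TeV these choices differ by more than a factor of two in $d_e$. Ref.~\cite{FRM} left the subleading terms for future work.

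More recent analyses also use one-loop evolution for the top dipoles~\cite{AV,KNS}, which Ref.~\cite{KNS} supplements with threshold contributions of up to two loops. One-loop evolution does not contain the single logarithm from the overall two-loop divergence. That logarithm can in principle be assembled from the two-loop anomalous dimensions of Ref.~\cite{BFT} and one-loop matching~\cite{DS,KTVW}, but these do not fix the non-logarithmic terms. To our knowledge the complete amplitude has not been given.

Here we calculate it. Our main results are the following.
\begin{itemize}
\item We obtain the full two-loop EDM of a light fermion induced by the two electroweak top dipoles, Eq.~\eqref{eq:main}. It includes the single logarithm and all non-logarithmic terms in one scheme, with exact mass dependence.
\item With the boundary condition of Ref.~\cite{CDVM2}, imposed in that scheme at 1~TeV, we find $|d_t|<1.3\cdot10^{-21}\,e$\,cm. No low scale has to be chosen.
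\item The direction left free by $d_e$ moves from $\tilde c_\gamma=1.14\,\tilde c_{Wt}$ to $\tilde c_\gamma=0.74\,\tilde c_{Wt}$.
\end{itemize}
The diagrams are of the Barr--Zee type~\cite{BZ}, and we evaluate them with standard external-field propagators~\cite{NSVZ}. In Landau gauge the diagrams with two $W$ bosons drop out, which makes the calculation short enough to present in full.

Section~\ref{sec:ops} defines the operators and the renormalization scheme. The quark loop is calculated in Section~\ref{sec:inner}, and the second loop in Section~\ref{sec:edm}. We derive the limits in Section~\ref{sec:disc} and conclude in Section~\ref{sec:concl}.

\section{Operator structure}\label{sec:ops}

We use $D_\mu=\partial_\mu-\frac i2g\tau^aW^a_\mu-ig'YB_\mu$, $e=gs_W>0$, $g_Z=g/c_W$, $m=m_t$ and $y_t=m/v$. The top dipoles are
\begin{equation}
\cL_{\rm top}=-\frac m2\,\bar q_L\sigma^{\mu\nu}\cX_{\mu\nu}t_R+{\rm h.c.},\qquad
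\cX_{\mu\nu}=\left(g'C_BB_{\mu\nu}+gC_W\tau^aW^a_{\mu\nu}\right)\Phi ,
\label{eq:Ltop}
\end{equation}
where
\begin{equation}
\Phi=\frac{\sqrt2}{v}\tilde\varphi=\begin{pmatrix}1+s\\ \chi\end{pmatrix},\qquad
s=\frac{h-iG^0}{v},\qquad \chi=-\frac{\sqrt2\,G^-}{v}.
\end{equation}
In the Warsaw basis~\cite{Warsaw}, $C_{uB}=-g'y_tC_B/\sqrt2$ and $C_{uW}=-gy_tC_W/\sqrt2$. The CP-odd couplings, and their relation to those of Ref.~\cite{CDVM2}, are
\begin{equation}
\kappa={\rm Im}(C_B+C_W)=-Q_t\tilde c_\gamma,\qquad \omega={\rm Im}\,C_W=\tilde c_{Wt}.
\end{equation}
For a light fermion $f$ with charge $Q_f$ and weak isospin $\tau_f/2$, $\tau_f=\pm1$, we write
\begin{equation}
\cL_f=-\frac i2\,e\,m_f\kappa_f\,\bar f_L\sigma^{\mu\nu}F_{\mu\nu}f_R+{\rm h.c.}
\end{equation}
Then $|d_t|=em|\kappa|$ and $d_f/d_t=m_f\kappa_f/(m\kappa)$.

We work to first order in $m_f$, with $m_b=0$ and a unit CKM matrix. For down-type quarks the known CKM-suppressed one-loop term~\cite{Cordero,CDVM2} should be added to our result. The vector and dipole couplings of the neutral gauge bosons are
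\begin{equation}
v_f^\gamma=eQ_f,\qquad v_f^Z=g_Z\left(\tfrac14\tau_f-Q_fs_W^2\right),\qquad
\delta_\gamma=e\kappa,\qquad \delta_Z=g_Z(\omega-s_W^2\kappa).
\end{equation}

\subsection{Renormalization scheme}\label{sec:scheme}

We use $\overline{\rm MS}$ in $d=4-2\ep$ dimensions with anticommuting $\gamma_5$. The quark trace needs a reading point~\cite{KKS}. We start it at the dipole vertex, written as $\frac12\{\sigma^{\mu\nu},P_R\}$. The trace of $\gamma_5$ with an antisymmetrized product of Dirac matrices vanishes unless the product has rank four, where it takes its usual value. The external field $F_{\mu\nu}$ is constant and four-dimensional. We fix the sign of the dual tensor by $\gamma_5\,\sigma\cdot F=i\sigma\cdot\tilde F$, and write $F^\pm=F\pm i\tilde F$. A dot between tensors contracts both indices.

Three kinds of counterterms occur:
\begin{itemize}
\item the Higgs-gauge operators $\varphi^2X\tilde X$, which renormalize the quark loop;
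\item for $\tau_f=-1$, the tensor four-fermion operator, which for the electron is $O^{(3)}_{lequ}$;
\item the dipole of $f$, which removes the overall divergence.
\end{itemize}
The four-fermion subdiagram is proportional to $\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}$ in $d$ dimensions, so it generates no evanescent operator.

We calculate the renormalized amplitude of Eq.~\eqref{eq:Ltop} at the scale $\mu$. For $\mu=\Lambda$ it is the entire two-loop EDM, provided that all other coefficients vanish at $\Lambda$.

\section{The top-quark loop}\label{sec:inner}

Every diagram contains a closed third-generation line through the dipole vertex. Diagrams joined to the light fermion by a single boson give no EDM. We therefore need the quark loop with two quantum bosons, to first order in $F$. We choose the background-covariant Landau gauge, in which vector fields are transverse and Goldstone bosons are massless.

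Let $\hat Y=\frac12Y_{\mu\nu}\gamma^\mu\gamma^\nu$, $a\wedge b=\frac12[\slashed a,\slashed b]$ and $\hat F\wedge p=\frac12\{\hat F,\slashed p\}$. Up to its Wilson line, the propagator of a quark of charge $q=eQ$ is~\cite{NSVZ}
\begin{equation}
S(p)=\frac{i(\slashed p+m)}{p^2-m^2}+q\,\frac{\hat F\wedge p+m\hat F}{(p^2-m^2)^2}+O(F^2).
\label{eq:prop}
\end{equation}
Move all chiral projectors to the dipole vertex. The trace then selects the rank-two part of the propagator $\av{t_R(x)\bar q_L(x)}$ in the bosonic fields. We call this part $im\hat\cT/(16\pi^2)$, where $\cT=(\cT_t,\cT_b)$. The effective Lagrangian is
\begin{equation}
\cL_{\rm eff}=N\left(\cT_t^+\cdot\cX_t+\cT_b^+\cdot\cX_b\right)+{\rm h.c.},\qquad N=\frac{N_cm^2}{16\pi^2}.
\label{eq:Leff}
\end{equation}

At $F=0$ the only bilinear terms are products of two field strengths. Their CP-odd parts are total derivatives. The single power of $F$ must thus come from Eq.~\eqref{eq:Leff}, and the second loop can be calculated with free propagators. Scalar-scalar terms vanish because $k^\mu k^\nu F_{\mu\nu}=0$. This leaves scalar-vector and vector-vector terms.

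\subsection{Scalar-vector terms}

Let $V_{L,R}$ be the neutral quantum fields coupled to $t_{L,R}$, including their couplings, and let $V=(V_L+V_R)/2$ and $w=gW^+/\sqrt2$. A bar on a boson field denotes complex conjugation. We define $\Gamma_\Delta=\Gamma(\ep)(\mu^2e^{\gamma_E}/\Delta)^\ep$ and
\begin{align}
I&=\int_0^1\!dx\,\Gamma_\Delta, & J&=\ep\int_0^1\!dx\,\frac{m^2}{\Delta}\Gamma_\Delta, & \Delta&=m^2-x(1-x)k^2,\nn\\
I_n&=\int_0^1\!dx\,x^n\Gamma_{\Delta_c}, & J_n&=\ep\int_0^1\!dx\,x^n\frac{xm^2}{\Delta_c}\Gamma_{\Delta_c}, & \Delta_c&=xm^2-x(1-x)k^2 .
\end{align}
We also set
\begin{equation}
A=I|_{k=0},\qquad R=J_1-\ep I_1+Q_b(J_0-\ep I_0).
\end{equation}
Integrating the derivative of $x(1-x)\Delta_c^{-\ep}$ over $x$ gives
\begin{equation}
(1-\ep)(I_0-2I_1)=J_1 .
\label{eq:ibp}
\end{equation}

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{2.2}
$\begin{array}{|c|c|l|l|}\hline
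 &\text{Fields}&\text{Integrand}&\text{Contribution to }\cT_{\mu\nu}\\ \hline\hline
\cT_t&F& q_t\hat F/D^2 & q_tA\,F\\
&V& -i(\slashed V_L\slashed p+\slashed p_+\slashed V_R)/(DD_+) & I\,V_{\mu\nu}\\
&sF& q_ts\,m^2\hat F\left[\dfrac1{D_+^2D}+\dfrac1{D_+D^2}\right] & -q_ts\,J\,F\\
&\bar sF& q_t\bar s\left[\dfrac{(\hat F\wedge p_+)\slashed p}{D_+^2D}+\dfrac{\slashed p_+(\hat F\wedge p)}{D_+D^2}\right] & q_t\bar s\,[(1-\ep)I\,F+(J-\ep I)F_\perp]\\
&sV& -2is\,m^2\,k\wedge V/(D^2D_+) & -s\,J\,V_{\mu\nu}\\
&\bar sV& -2i\bar s\,\dfrac{\slashed p\,(p_+\wedge V)\slashed p+m^2p\wedge V}{D^2D_+} & \bar s\,[(1-2\ep)I+J]\,V_{\mu\nu}\\
&\chi w& -i\chi\,m^2\slashed w\slashed p_-/(D^2p_-^2) & -\chi\,J_1w_{\mu\nu}\\
&\bar\chi\bar w& -i\bar\chi\,\slashed p\,(p_+\wedge\bar w)\slashed p/(D^2p_+^2) & \bar\chi\,[(1-\ep)I_0-I_1]\,\bar w_{\mu\nu}\\ \hline
\cT_b&w& -i\slashed w\slashed p_-/(Dp_-^2) & I_1w_{\mu\nu}\\
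&\bar\chi F& \bar\chi\left[q_t\dfrac{(\hat F\wedge p)\slashed p_-}{D^2p_-^2}+q_b\dfrac{\slashed p\,(\hat F\wedge p_-)}{Dp_-^4}\right] & e\bar\chi\,[(1-\ep)(I_1+Q_bI_0)F+R\,F_\perp]\\ \hline
\end{array}$
\caption{Terms in $\hat\cT$, given by the rank-two part of $\int_p$ of the integrand. The incoming momentum of the quantum vector field, or of the scalar if there is none, is $k$. We use $p_\pm=p\pm k$, $D=p^2-m^2$ and $D_+=p_+^2-m^2$. The tensor $F_\perp$ is $F$ with both indices projected transverse to $k$.}
\label{tab:loop}
\end{table}

Table~\ref{tab:loop} lists all insertions allowed by chirality. The integrands follow from Eq.~\eqref{eq:prop}, the gauge vertices and the Yukawa term $-m\,\bar q_L\Phi t_R+{\rm h.c.}$ In the rows $sV$ and $\bar sV$ the two orderings have been combined by $p\to-p$. The measure is normalized so that
\begin{equation}
\int_l\frac1{(l^2-\Delta)^2}=\Gamma_\Delta,\qquad
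\int_l\frac1{(l^2-\Delta)^3}=-\frac{\ep\Gamma_\Delta}{2\Delta},\qquad
\int_l\frac{l^\mu l^\nu}{(l^2-\Delta)^3}=\frac{g^{\mu\nu}}4\Gamma_\Delta .
\end{equation}

Four rows need more than a shift of the momentum. In the row $\bar sF$, both terms have the shifted numerator
\begin{equation}
(1-2/d)\,l^2\hat F-x(1-x)k^2\hat F_\perp ,
\end{equation}
with Feynman weights $2x$ and $2(1-x)$. The result follows from $x(1-x)k^2=m^2-\Delta$. The row $\bar\chi F$ has the same numerator, with total weight $2e(x+Q_b)$ and $x(1-x)k^2=xm^2-\Delta_c$. In the row $\bar sV$ the numerator equals
\begin{equation}
(D+m^2)\,k\wedge V+(k^2-D_+)\,p\wedge V+2(p\cdot V)\,p\wedge k .
\end{equation}
The three terms integrate to $k\wedge V$ times $I-J/2$, $J-\ep I$ and $-I/2$. The row $\bar\chi\bar w$ has the same form with $D_+\to p_+^2$, and its three terms give $I_0-J_0$, $J_0-\ep I_0$ and $-I_1$.

The relevant parts of the dipole vertex are
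\begin{align}
\cX_t&=(1+s)\left[e(C_B+C_W)F+g'C_BB_{\mu\nu}+gC_WW^3_{\mu\nu}\right]+2C_W\chi\,w_{\mu\nu},\nn\\
\cX_b&=2C_W\bar w_{\mu\nu}+e(C_B-C_W)\chi F,
\end{align}
where $B$ and $W^3$ now denote quantum fields. The covariant derivative in $\bar w_{\mu\nu}$ also acts on Wilson lines. This affects only the $W^+W^-$ term, since a scalar alone does not generate $\cT$ at $F=0$.

For a linearized field strength, $V\cdot(F_\perp)^+=iV\cdot\tilde F=\frac12V\cdot(F^+-F^-)$. Hermitian conjugation turns the $F^-$ terms into $F^+$ terms. Collecting these, the CP-odd part of Eq.~\eqref{eq:Leff} is
\begin{equation}
\cL_{SV}=ieNF^{+\mu\nu}\bigg[\sum_{X=\gamma,Z}\frac{h\,\cS_X+iG^0\cG_X}{v}X_{\mu\nu}
+\phi_-\,\chi w_{\mu\nu}+\phi_+\,\bar\chi\bar w_{\mu\nu}\bigg]+{\rm h.c.},
\end{equation}
with the form factors
\begin{subequations}\label{eq:ff}
\begin{align}
\cS_X&=Q_t\delta_X\left[A+(1-2\ep)I\right]+2\kappa v_t^X(1-\ep)I,\\
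\cG_X&=Q_t\delta_X\left[(1-\ep)I-A+J\right]+2\kappa v_t^X(J-\ep I),\\
\phi_-&=\kappa\,(I_1-J_1)+\omega\left[2Q_tA-2I_1+R\right],\\
\phi_+&=\kappa\left[(1-\ep)I_0-I_1\right]+\omega\left[2(1-\ep)(I_1+Q_bI_0)+R\right].
\end{align}
\end{subequations}

\subsection{Vector-vector terms}\label{sec:VV}

Between transverse fields, a vertex linear in $F$ has the form $c(k^2)Y_\perp^{\mu\nu}$ with $Y=F$ or $\tilde F$. It is antisymmetric and even in $k$, so it vanishes for $\gamma\gamma$ and $ZZ$. By power counting the renormalized $c$ grows at most logarithmically. The second loop then converges, and we may take $d=4$ after subtracting the quark-loop pole.

Let $p$ be the external fermion momentum. To first order in $p$, the momentum part of the fermion propagator leads to the angular average
\begin{equation}
\overline{\hat Y_\perp\wedge\left(p-2k\,\frac{k\cdot p}{k^2}\right)}
=\left[\left(1-\frac2d\right)-\frac2d\right]\hat Y\wedge p\ \xrightarrow{\,d=4\,}\ 0 .
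\end{equation}
Here we used $\overline{Y_\perp}=(1-2/d)Y$ and $\hat Y_\perp\wedge k=\hat Y\wedge k$. Only the mass term of the propagator remains, and it requires a right-handed coupling. Hence the $W^+W^-$ vertex does not contribute.

For $\gamma Z$ the mass term gives $m_f\,\sigma\cdot Y\gamma_5$, which is an EDM for $Y=F$. If both quantum vectors attach to the quark line, each ordering gives the wedge product of their polarizations times a function symmetric in their couplings, and the two orderings cancel. If one of them comes from the dipole vertex, the integrand of $\hat\cT_t$ is
\begin{equation}
-q_t\left[\frac{\hat F\slashed V_L\slashed p+(\hat F\wedge p_+)\slashed V_R}{D_+^2D}
+\frac{\slashed V_L(\hat F\wedge p)+\slashed p_+\slashed V_R\hat F}{D_+D^2}\right].
\end{equation}
Its integral depends only on $V_L-V_R=g_ZZ/2$. We contract it with the quantum photon $a_\mu$ in $\cX_t$ and use $k^2\int_0^1dx\,x(2x-1)/\Delta=I-A$ at $\ep=0$. This gives
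\begin{equation}
\cL_{\gamma Z}=2Ne^2Q_tg_Z\,\kappa\,(I-A)\,Z_\mu F^{\mu\nu}a_\nu .
\label{eq:gZ}
\end{equation}

\section{Electric dipole moments}\label{sec:edm}

\subsection{The second loop}

Consider a vertex $c(k^2)\,\varsigma\,X_{\mu\nu}F^{+\mu\nu}$, where the scalar $\varsigma$ couples as $-y\,\varsigma\bar f_Lf_R$ and the vector has couplings $g_{L,R}$. The Yukawa coupling already supplies the factor $m_f$, so we set $p=0$. Averaging $k_\mu k_\nu\to g_{\mu\nu}k^2/d$, the two attachments to the fermion line give
\begin{equation}
\delta\cL=-\frac{(g_L+g_R)\,y}{16\pi^2}\ \bar f_L\,\sigma\cdot F f_R\ \frac4d\int_k\frac{c(k^2)}{(k^2-M_\varsigma^2)(k^2-M_X^2)} .
\label{eq:outer}
\end{equation}
If one boson is massless and the other has mass $M$, with $z=M^2/m^2$, the last factor is
\begin{equation}
n\int_0^\infty\!dQ^2\left(\frac{\mu^2}{Q^2}\right)^{\!\ep}\frac{c(-Q^2)}{Q^2+M^2},\qquad
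n=\frac{2e^{\gamma_E\ep}}{\Gamma(3-\ep)}=1+\frac32\ep+\left(\frac74-\frac{\pi^2}{12}\right)\ep^2+\dots
\label{eq:transform}
\end{equation}
We denote its renormalized value by $\av c_z$. For the $hZ$ loop, partial fractions give
\begin{equation}
\av c_{hZ}=\frac{z_h\av c_{z_h}-z_Z\av c_{z_Z}}{z_h-z_Z}.
\label{eq:hZ}
\end{equation}

For $h$ we have $y=m_f/v$, and for $G^0$ we have $y=-i\tau_fm_f/v$. The charged Yukawa term is $-m_f\chi\bar f'_Lf_R$ for $\tau_f=1$ and $+m_f\bar\chi\bar f'_Lf_R$ for $\tau_f=-1$, where $f'$ is the isospin partner. It therefore selects $\phi_{\tau_f}$. The $\chi$ and $w$ propagators carry factors $2/v^2$ and $g^2/2$.

A vertex $c\,Z_\mu F^{\mu\nu}a_\nu$ contributes through the mass term of Section~\ref{sec:VV},
\begin{equation}
\delta\kappa_f=-\frac{Q_f\tau_fg_Z}{32\pi^2}\int_k\frac{c(k^2)}{k^4(k^2-M_Z^2)} .
\end{equation}
Adding all terms, with $\cN=N_cy_t^2/(4\pi)^4$,
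\begin{align}
\frac{\kappa_f}{\cN}={}&4v_f^\gamma\big[\av{\cS_\gamma}_{z_h}+\tau_f\av{\cG_\gamma}_0\big]
+4v_f^Z\big[\av{\cS_Z}_{hZ}+\tau_f\av{\cG_Z}_{z_Z}\big]\nn\\
&+2\tau_fg^2\av{\phi_{\tau_f}}_{z_W}-4\tau_fe^2Q_fQ_t\,\kappa\,\Omega(z_Z),
\label{eq:sum}
\end{align}
where, with $t=Q^2/m^2$,
\begin{equation}
\Omega(z)=\int_0^\infty\!dt\,\frac{z\,b(t)}{t(t+z)},\qquad b(t)=(A-I)_{\ep=0}=\int_0^1\!dx\,\ln[1+x(1-x)t].
\end{equation}

\subsection{Renormalized integrals}

Define
\begin{equation}
\ell=\ln\frac{\mu^2}{m^2},\qquad \lambda=\ell-\ln z+\frac32 .
\end{equation}
The terms proportional to $A$ are products of two one-loop integrals, $1/\ep+\ell+O(\ep)$ and $1/\ep+\lambda+O(\ep)$. The Higgs-gauge counterterms remove the pole of the first. The poles of the second cancel in Eq.~\eqref{eq:sum} for $\tau_f=1$, and are removed by the four-fermion counterterm for $\tau_f=-1$. Thus
\begin{equation}
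\av A_z=\ell\lambda .
\end{equation}

The functions $J$ and $J_n$ fall at large $Q^2$, so their integrals can be done at $\ep=0$:
\begin{align}
\cJ&\equiv\av J_z=\int_0^1\!dx\,\frac{\ln[zx(1-x)]}{zx(1-x)-1}=\frac{2\,{\rm Cl}_2(\theta)}{\sin\theta},\qquad z=4\sin^2\frac\theta2,\nn\\
\cJ_0&\equiv\av{J_0}_z=\int_0^1\!dy\,\frac{\ln zy}{zy-1}=\frac1z\left[\frac{\pi^2}6-{\rm Li}_2(1-z)\right],\nn\\
\cJ_1&\equiv\av{J_1}_z=\int_0^1\!dy\,(1-y)\frac{\ln zy}{zy-1}=\left(1-\frac1z\right)\cJ_0+\frac{1-\ln z}z .
\label{eq:J}
\end{align}
The first is the familiar Barr--Zee integral, written in terms of the Clausen function for $z<4$~\cite{BZ,DT}.

The remaining form factors behave as $(c_0/\ep+c_1+c_2\ep)(\mu^2/Q^2)^\ep$ at large $Q^2$, and the Higgs-gauge counterterms subtract $c_0/\ep$. For both $I$ and $I_0$ the coefficient is
\begin{equation}
\frac{e^{\gamma_E\ep}\Gamma(\ep)\Gamma(1-\ep)^2}{\Gamma(2-2\ep)}=\frac1\ep+2+\left(4-\frac{\pi^2}{12}\right)\ep+\dots
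\end{equation}
The asymptotic integrand of Eq.~\eqref{eq:transform}, integrated over $Q^2>\mu^2$, gives
\begin{equation}
n\left[-\frac{c_0}{2\ep^2}+\frac{c_1}{2\ep}+\frac{c_2}2\right].
\end{equation}
Its poles are independent of masses and of $\mu$, as a local counterterm requires. Its finite part is $21/8$ for $I$ and $I_0$, and $7/4$ for $\ep I$ and $\ep I_0$.

The rest of the integral converges at $\ep=0$. For $\ep I$ and $\ep I_0$ it equals $\ell-\ln z$. For $I$ it equals $\frac12\ell^2+(2-\ln z)\ell-H(z)$, where
\begin{equation}
H(z)=\lim_{T\to\infty}\left[\int_0^T\!dt\,\frac{b(t)}{t+z}-\frac12\ln^2T+2\ln T\right].
\end{equation}
Since $tb'(t)=1-J$, an integration by parts gives $zH'=2-\ln z-\cJ$. The boundary value is $H(0)=\frac12\int_0^1dx\ln^2[x(1-x)]+\pi^2/6=4$. Using ${\rm Cl}_2'(\theta)=-\frac12\ln z$, one verifies that
\begin{equation}
H=\left(2-\frac z2\right)\cJ+2\ln z,\qquad \Omega=4-H .
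\label{eq:H}
\end{equation}
For $I_0$ the function $b$ is replaced by $(1+1/t)\ln(1+t)-2$. Since $J_0=\ln(1+t)/t$ at $\ep=0$, $H$ is then replaced by $E+2\ln z$, with
\begin{equation}
E=(1-z)\cJ_0+\frac{\pi^2}6 .
\end{equation}
Altogether, with $U=\frac12\ell^2+(2-\ln z)\ell-2\ln z+\frac{21}8$,
\begin{equation}
\av I_z=U-\left(2-\frac z2\right)\cJ,\qquad \av{I_0}_z=U-E,\qquad \av{\ep I}_z=\av{\ep I_0}_z=\lambda+\frac14 .
\end{equation}
Eq.~\eqref{eq:ibp} gives $2\av{I_1}_z=\av{I_0}_z-\cJ_1$ and $2\av{\ep I_1}_z=\lambda+\frac14$.

\subsection{The two-loop result}

Inserting these integrals into Eqs.~\eqref{eq:ff} and \eqref{eq:sum}, we obtain
\begin{equation}
\boxed{\begin{aligned}
\frac{\kappa_f}{\cN}={}&4e^2Q_fQ_t\,\kappa\,P_{\tau_f}
+2\tau_fg^2\left[\kappa\,W^\kappa_{\tau_f}(z_W)+\omega\,W^\omega_{\tau_f}(z_W)\right]\\
&+4v_f^Z\Big\{Q_t\delta_Z\left[S_1^{hZ}+\tau_fG_1(z_Z)\right]+2\kappa v_t^Z\left[S_2^{hZ}+\tau_fG_2(z_Z)\right]\Big\}.
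\end{aligned}}
\label{eq:main}
\end{equation}
Here $S_i^{hZ}$ is formed from $S_i$ as in Eq.~\eqref{eq:hZ}, and
\begin{equation}
P_\pm=S_1(z_h)+2S_2(z_h)\mp\left[\tfrac12\ell^2+\tfrac52\ell+\tfrac58+\Omega(z_Z)\right].
\end{equation}
The neutral functions are
\begin{align}
S_1&=\tfrac32\ell^2+\left(\tfrac32-2\ln z\right)\ell-\tfrac78-\left(2-\tfrac z2\right)\cJ,\nn\\
S_2&=\tfrac12\ell^2+(1-\ln z)\ell+\tfrac78-\ln z-\left(2-\tfrac z2\right)\cJ,\nn\\
G_1&=-\tfrac12\ell^2-\tfrac12\ell+\tfrac78-\ln z-\left(1-\tfrac z2\right)\cJ,\nn\\
G_2&=-\ell-\tfrac74+\ln z+\cJ ,
\end{align}
and the charged functions are
\begin{align}
W_-^\kappa&=\tfrac14\ell^2+\left(1-\tfrac12\ln z\right)\ell+\tfrac{21}{16}-\ln z-\tfrac12E-\tfrac32\cJ_1,\nn\\
W_-^\omega&=\tfrac56\ell^2-\left(\tfrac16+\tfrac13\ln z\right)\ell-\tfrac{35}{12}+\tfrac{13}6\ln z+E-\tfrac13\cJ_0+2\cJ_1,\nn\\
W_+^\kappa&=\tfrac14\ell^2-\tfrac12\ell\ln z-\tfrac7{16}-\tfrac12E+\tfrac12\cJ_1,\nn\\
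W_+^\omega&=\tfrac16\ell^2+\left(\tfrac16-\tfrac13\ln z\right)\ell-\tfrac16\ln z-\tfrac13E-\tfrac13\cJ_0 .
\end{align}
The polynomial in $P_\pm$ is $-G_1(0)-2G_2(0)$, which follows from $\cJ\to2-\ln z$ as $z\to0$.

The same function $P_\pm$ governs the light-quark chromo-EDMs induced by the top chromo-EDM. Replacing both photons by gluons changes $N_ce^2Q_fQ_t$ into $g_s^2/2$. In the notation of Ref.~\cite{CDVM2},
\begin{equation}
\tilde c_g^{(q)}\big|_{\alpha_sy_t^2}=\frac{2g_s^2y_t^2}{(4\pi)^4}\,P_{\tau_q}\,\tilde c_g .
\label{eq:cedm}
\end{equation}
This does not include the $O(\alpha_s^2)$ diagrams with two virtual gluons, which are tied to the Weinberg operator.

\subsection{Checks}

\begin{itemize}
\item \emph{Gauge covariance.} The poles of the ten entries in Table~\ref{tab:loop} combine into
\begin{equation}
\cT_{\mu\nu}=\frac1{2\ep}\Phi^\dagger\left(\tfrac12g\tau^aW^a_{\mu\nu}+\tfrac56g'B_{\mu\nu}\right),
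\end{equation}
so the gauge-invariant Higgs-gauge counterterms suffice.

\item \emph{Soft limits.} At $k=0$ one has $J=\ep A$, $J_n=\ep I_n$ and $I_n=A/(n+1-\ep)$. Eq.~\eqref{eq:ff} then gives $\cG_X=0$ and
\begin{equation}
\phi_+=\phi_-=\kappa(1-\ep)I_1+2\omega(Q_tA-I_1)
\end{equation}
to all orders in $\ep$, as electroweak gauge invariance requires. Also $\cS_\gamma=4eQ_t\kappa(1-\ep)A$, which is proportional to $\partial(m^2A)/\partial m^2$, as the Higgs low-energy theorem requires. These relations test the finite terms.

\item \emph{Four-fermion subdivergence.} For $\tau_f=-1$, the pole that multiplies $A$ in Eq.~\eqref{eq:sum} is proportional to $2g'^2(Y_{f_L}+Y_{f_R})\,{\rm Im}\,C_B-3g^2\,{\rm Im}\,C_W$. This is the combination in the known one-loop mixing~\cite{AJMT}, see Eq.~(2.15) of Ref.~\cite{PPR}.

\item \emph{Double logarithm.} For the electron, the $\ell^2$ term of Eq.~\eqref{eq:main} is
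\begin{equation}
\kappa_e=-\frac{\cN}4\,\ell^2\left[3(g^2+7g'^2)\,{\rm Im}\,C_B+5(3g^2+g'^2)\,{\rm Im}\,C_W\right].
\end{equation}
Both coefficients agree with Eq.~(2.25) of Ref.~\cite{PPR}.
\end{itemize}
We have not compared our subleading terms with the supplementary files of Ref.~\cite{BFT} or with the threshold terms of Ref.~\cite{KNS}.

\section{Discussion}\label{sec:disc}

We take $m=163$~GeV, $m_h=125$~GeV, $v=246$~GeV, $g^2=0.420$ and $g'^2=0.128$, with tree-level gauge-boson masses. Then $\cN=5.28\cdot10^{-5}$ and $(z_h,z_Z,z_W)=(0.5881,\,0.3120,\,0.2392)$. The special functions are
\begin{equation}
\cJ(z_h)=2.774,\qquad \cJ(z_Z)=3.321,\qquad \cJ_0(z_W)=2.702,\qquad \cJ_1(z_W)=1.567 .
\end{equation}
With $\ell=\ln(\Lambda^2/m^2)$, Eq.~\eqref{eq:main} becomes
\begin{align}
\kappa_e/\cN&=-(0.987\,\ell^2+3.57\,\ell-4.22)\,\kappa-(0.748\,\ell^2+0.30\,\ell-0.15)\,\omega,\nn\\
\kappa_d/\cN&=-(0.390\,\ell^2+2.18\,\ell-2.23)\,\kappa-(1.203\,\ell^2+0.67\,\ell-0.89)\,\omega,\nn\\
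\kappa_u/\cN&=+(0.546\,\ell^2+1.12\,\ell-3.47)\,\kappa+(0.278\,\ell^2+0.63\,\ell-2.25)\,\omega .
\label{eq:num}
\end{align}
At $\Lambda=1$~TeV, $\ell=3.63$, and the single logarithm multiplying $\kappa$ in $\kappa_e$ is as large as the double logarithm. The full coefficient of $\kappa$ exceeds the double logarithm by a factor 1.67 for the electron, 2.11 for the down quark and 1.08 for the up quark. For the chromo-EDMs in Eq.~\eqref{eq:cedm} the factors are 1.46 for the down quark and 0.93 for the up quark.

\subsection{Single coupling analysis}

The scale at which $\kappa$ and $\omega$ are evaluated in Eq.~\eqref{eq:num} matters only at three loops. We choose $m_t$, because this absorbs almost all of the higher logarithms summed in Ref.~\cite{CDVM2}. Indeed, with the running factor $\tilde c(m_t)=0.86\,\tilde c(1\,{\rm TeV})$ found there, our double logarithm gives $\kappa_e=(3.9\,\tilde c_\gamma-4.5\,\tilde c_{Wt})\cdot10^{-4}$ in terms of couplings at 1~TeV. The resummed coefficients of that work are $3.8$ and $-4.4$.

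We use $|d_e|<4.1\cdot10^{-30}\,e$\,cm at 90\% C.L.~\cite{JILA}. Semileptonic contributions to the molecular signal are negligible for these operators~\cite{CDVM2,AV}. We also include the QED running below the weak scale~\cite{DG}, which multiplies $\kappa_e$ by $\exp[-(4\alpha/\pi)\ln(m_t/m_e)]=0.89$. For $\omega=0$ and $\Lambda=1$~TeV we find $d_e=-3.2\cdot10^{-9}\,d_t$, and hence
\begin{equation}
|d_t|<1.3\cdot10^{-21}\,e\,{\rm cm}\qquad(90\%\ {\rm C.L.}),
\label{eq:limit}
\end{equation}
or $|v^2\tilde c_\gamma(m_t)|<3.6\cdot10^{-5}$. Table~\ref{tab:limits} gives the results for other values of $\Lambda$ and for the weak dipole.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c|}\hline
$\Lambda$ (TeV) & $a_\kappa$ & $a_\omega$ & $|d_t|$ ($10^{-21}\,e$\,cm) & $|v^2\tilde c_{Wt}|$ ($10^{-5}$)\\ \hline\hline
1 & 21.7 (13.0) & 10.8 (9.8) & 1.3 (2.1) & 4.9 (5.3)\\
3 & 50.1 (33.5) & 27.0 (25.4) & 0.56 (0.83) & 1.9 (2.1)\\
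10 & 92.1 (66.9) & 53.0 (50.7) & 0.30 (0.42) & 0.99 (1.03)\\ \hline
\end{tabular}
\caption{Coefficients in $\kappa_e=-\cN(a_\kappa\kappa+a_\omega\omega)$ and upper limits (90\% C.L.) on one coupling at a time, evaluated at $m_t$. The numbers in parentheses keep only the $\ell^2$ term, with the same inputs.}
\label{tab:limits}
\end{table}

The double logarithm alone gives any limit between $1.2\cdot10^{-21}$ and $3.6\cdot10^{-21}\,e$\,cm as $\mu_0$ ranges from $M_Z$ to $v$. Eq.~\eqref{eq:main} removes this freedom. To imitate it at 1~TeV one would need $\mu_0=96$~GeV for $\kappa$ but $\mu_0=150$~GeV for $\omega$. We estimate the remaining higher-order corrections at about 15\%, the size of the running factor above. This is an estimate and not a bound.

\subsection{Two couplings}

If both dipoles are present, the electron EDM at $\Lambda=1$~TeV requires
\begin{equation}
v^2\,|\kappa+0.50\,\omega|<2.4\cdot10^{-5}.
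\end{equation}
The double logarithm gives the slope $0.76$ instead, for every $\mu_0$ and $\Lambda$. The free direction thus moves from $\tilde c_\gamma=1.14\,\tilde c_{Wt}$ to $\tilde c_\gamma=0.74\,\tilde c_{Wt}$.

This has two consequences. Along the line that is free at double-logarithmic order, the full result gives $\kappa_e=-7.5\,\cN\kappa$, so that $|d_t|<3.7\cdot10^{-21}\,e$\,cm. Along the new free line, any independent limit on $\tilde c_{Wt}$, for instance from top decays, translates into a limit on $d_t$ that is stronger by a factor of 1.5.

\subsection{Dependence on the boundary condition}

Like all single-operator limits, these numbers assume that other coefficients vanish at $\Lambda$. Beyond the double logarithm this assumption refers to a scheme, here that of Section~\ref{sec:scheme}. A specific model will generally induce Higgs-gauge, four-fermion and electron dipole operators at $\Lambda$ as well. Their effects can be comparable to the terms calculated here and must be added.

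In our scheme the one-loop matrix elements of the Higgs-gauge operators are proportional to $\lambda$, by Eq.~\eqref{eq:outer}. That of the tensor operator is proportional to $\ell$, by the first row of Table~\ref{tab:loop}. A change of scheme adds to Eq.~\eqref{eq:main} only multiples of these matrix elements and a polynomial in the couplings, and is compensated by the matching conditions at $\Lambda$. The terms containing $\cJ$, $\cJ_0$ and $\cJ_1$ are the same in every mass-independent scheme.

\section{Conclusions}\label{sec:concl}

We have calculated the complete two-loop contribution of the electroweak top dipoles to the EDMs of the electron and the light quarks. The result, Eq.~\eqref{eq:main}, contains the mechanism of Refs.~\cite{CDVM1,CDVM2} as its double logarithm. The remaining terms are large for the top EDM and small for the weak dipole. For top dipoles generated alone at 1~TeV, they strengthen the limit on the top EDM by a factor of 1.7 relative to the double logarithm of $\Lambda/m_t$, and they displace the direction left free by the electron EDM.

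The calculation does not remove the free directions of the five-coupling fit in Ref.~\cite{CDVM2}, which stem from hadronic uncertainties and the small number of observables. It supplies the electroweak dipole entries of such a fit at full two-loop order. Reaching the same accuracy for the effect of the top chromo-EDM on the electron EDM requires a three-loop calculation.

\end{document}
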